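\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\ttl}[1]{\mbox{}{\bf\textit{(#1).}}}
\newcommand{\real}{\mathbb{R}}
\newcommand{\Ob}{\bar{\Omega}}
\newcommand{\nn}{\mathbf{n}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\KL}{KL}
\DeclareMathOperator{\Iso}{Iso}
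\DeclareMathOperator{\dv}{div}

\title{Spatial Self-Organization of Swarms\\ without Positions, Memory or Communication}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent\textbf{Key words.} Self-organization, Distributed control, Oblivious agents, McKean--Vlasov dynamics

\noindent\textbf{AMS subject classifications.} 93A16, 93D15, 35Q84, 60K35

\begin{abstract}
We show that a swarm can organize itself into a prescribed density although its agents have no positions, no compass, no memory and no means of communication. The agents are identical and move in a smooth bounded domain of any dimension and topology. Each observes only the agents and the walls within a given distance, which may be arbitrarily small. For every target density whose small pieces can be told apart, a condition that holds on an open and dense set, we construct a static feedback law that drives the swarm to the target, up to the symmetries of the domain. A swarm of $N$ Brownian agents converges from every initial configuration. It does so in time $O(N)$ in general, and in time $O(\log N)$ if the target shares the symmetries of the domain. At all later times its expected Wasserstein error is of the order obtained by drawing $N$ independent samples from the target. The law is the gradient of a short-range, Euclidean-invariant free energy whose only stable equilibria are the symmetric copies of the target. We first analyze the continuum swarm and then the finite one.
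\end{abstract}

\section{Introduction}

A swarm self-organizes when a global pattern arises from rules that each agent applies to its own surroundings. For very large swarms the pattern is naturally described by a density, and the design problem is to find a local rule that produces a given target density $\rho^*$. A basic question is how much the agents need to know. The value $\rho^*(x)$ is of no direct use to an agent that does not know that it is at $x$, and small, cheap agents usually do not.

Most density control laws take this information for granted. Markov chain methods assume that each agent knows the cell that it occupies~\cite{BCH}. Feedback laws for the continuum model compare the local density with the local value of the target~\cite{EA,ZHL,BEB}. The authors of~\cite{ECB} formalize such laws as differential operators and determine the lowest order that is compatible with Euclidean symmetry and strong stability. Their controllers also receive $\rho^*$ near $x$ as an input. Localization can be avoided if the target is first laid out in the environment as a measurable field~\cite{Li}, but then the pattern is supplied from outside.

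A second approach has the swarm compute coordinates by communication, as in the thousand-robot experiments of~\cite{RCN}. Our starting point is the work of Krishnan and Mart\'inez~\cite{KM}, who posed the position-free density control problem and introduced pseudo-localization to solve it. Their agents store pseudo-coordinates and exchange them with their neighbors. The method covers intervals and simply connected planar domains. In the plane it uses a common compass, a distinguished boundary point and three consecutive stages. Well-posedness is assumed, and the convergence of the finite swarm is left open. The recent controller of~\cite{CG} regulates finitely many moments in any dimension. It uses communication and a common orientation, and its convergence is local.

Agents without memory or messages are studied in distributed computing under the name of oblivious robots. With limited visibility they can form finite point patterns if they start within sight of each other~\cite{HHK}, or if some of them start in a special arrangement~\cite{DFSV}. Both constructions store data in the positions of robots, an idea that we use at the level of densities. In materials science, inverse design seeks invariant interactions with a prescribed ground state~\cite{RST,CK}. A prescribed ground state, however, does not exclude metastable states in which the system remains trapped.

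The contribution of this paper is to show that position-free density control requires neither memory nor communication, and no compass, leader or clock. Let $\Omega\subset\real^n$ be any smooth bounded domain, $G$ its group of symmetries, and $r>0$ any sensing range. For an explicit class of targets, which contains an open and dense set, we construct one static feedback law of range $r$, independent of $N$. Under this law the empirical measure $\mu^N_t$ of $N$ Brownian agents satisfies
\[
\Ex\,\min_{g\in G} d_W(\mu^N_t,g\rho^*)\le C\alpha_N\qquad\text{for all } t\ge CN,
\]
from every initial configuration. Here $d_W$ is the $1$-Wasserstein distance and $\alpha_N$ is the usual sampling rate, equal to $N^{-1/n}$ for $n\ge3$ (Theorem~\ref{thm:N}). If $\rho^*$ is $G$-invariant, in particular if $\Omega$ has no symmetry, then time $C\log N$ suffices and the target is globally exponentially stable for the continuum swarm (Theorem~\ref{thm:cont}). It follows that any distribution at all can be formed to any accuracy (Corollary~\ref{cor:all}). The minimum over $G$ cannot be avoided, and neither can some hypothesis on $\rho^*$. To our knowledge, this is the first global convergence theorem for density control in which the agents receive no positional information and exchange none.

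Our setting differs from that of~\cite{KM} in that the swarm is enclosed by walls instead of having a free boundary. Some confinement is needed if arbitrary initial configurations are allowed, since distant agents do not interact. We also stress that this is an existence theorem. The law extrapolates from small windows and its gains come from a compactness argument, so we expect them to be very large.

The paper proceeds as follows. Section~\ref{sec:prelim} fixes the notation and the model, and Section~\ref{sec:problem} describes the problem and our approach. Section~\ref{sec:loc} shows how agents can localize themselves by looking at the density. Section~\ref{sec:law} defines the control law and analyzes the continuum swarm, and Section~\ref{sec:N} treats the finite swarm. We conclude in Section~\ref{sec:concl}.

\section{Preliminaries}\label{sec:prelim}

Let $\Omega\subset\real^n$, $n\ge1$, be bounded, open and connected, with $C^\infty$ boundary and outward normal $\nn$. We write $d_\partial$ for the distance to $\partial\Omega$ and $B(x,r)$ for open balls. The group $\Iso(n)$ of isometries of $\real^n$ includes reflections, and $G=\{g\in\Iso(n):g\Omega=\Omega\}$ is a compact Lie group. Isometries act on measures by push-forward, so that $g\rho=\rho\circ g^{-1}$ for a density. A Killing field is the generator of a one-parameter group of isometries. We denote by $\cP$ the probability measures on $\Ob$, by $\KL$ the relative entropy, and by $\Pi_k$ the polynomials of degree at most $k$. Positive constants $C,c$ may change from line to line. They never depend on $N$ or on the initial state.

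Fix an integer $s>n/2+3$. The Sobolev space $H^s=H^s(\Omega)$, with squared norm $\sum_{j\le s}\int|\nabla^j\varphi|^2$, is an algebra that embeds compactly in $C^3(\Ob)$. Let $H$ be its dual, with norm $\|\cdot\|$ and distance $\dist$. We regard functions and finite signed measures as elements of $H$, and set $H_j=\{u\in H:\langle u,1\rangle=j\}$ for $j=0,1$. The set $\cP$ is compact in $H$, and $\|\mu-\nu\|\le Cd_W(\mu,\nu)$, so the two metrics give the same topology on $\cP$. A map defined on $H$ is \emph{regular} if it is $C^3$ and its derivatives of order at most three are bounded on bounded sets. The derivative $DE(\mu)$ of a regular functional is a function in $H^s$.

We will use two standard results.

\begin{lemma}\ttl{Linear parabolic estimates~\cite{Lie,Wang}}\label{le:par}
Let $\beta(t,x)$ be a bounded vector field and $t_*<\infty$. The following hold with constants depending only on $\Omega$, $\|\beta\|_\infty$ and $t_*$.
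\begin{enumerate}
\item[(a)] If $\partial_t\varphi+\Delta\varphi+\beta\cdot\nabla\varphi=0$ with Neumann conditions and $\varphi_{t_1}=f$, where $t_1\le t_*$, then $\|\nabla\varphi_t\|_\infty\le C\min\{\|\nabla f\|_\infty,(t_1-t)^{-1/2}\|f\|_\infty\}$ for $0\le t<t_1$.
\item[(b)] A $\cP$-valued solution of $\partial_t\rho=\dv(\nabla\rho-\beta\rho)$ with no flux is, for $t>0$, a positive, continuous weak solution with locally finite energy. For $t\ge1/2$ it satisfies $c\le\rho\le C$.
\item[(c)] A weak solution of $\partial_tu=\dv(\nabla u-\beta u-f)$ with no flux on $[1/2,1]$ satisfies $\|u_1\|_\infty\le C(\sup_t\|u_t\|_{L^1}+\|f\|_\infty)$.
\end{enumerate}
\end{lemma}

\begin{lemma}\ttl{Logarithmic Sobolev inequality~\cite{BGL}}\label{le:lsi}
If $\pi\propto e^{-U}$ is a probability density on $\Omega$, then $\KL(\rho|\pi)\le C\int|\nabla\log\rho+\nabla U|^2\rho$ for all densities $\rho$, where $C$ depends only on $\Omega$ and $\|U\|_\infty$.
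\end{lemma}

\subsection{Model of the swarm}

A feedback law is a map $b:\Ob\times\cP\to\real^n$. The finite swarm obeys
\begin{equation}\label{eq:sde}
dX_i=b(X_i,\mu^N_t)\,dt+\sqrt2\,dB_i-\nn(X_i)\,d\ell_i,\qquad \mu^N_t=\frac1N\sum_{i=1}^N\delta_{X_i(t)},
\end{equation}
where the $B_i$ are independent Brownian motions and the local times $\ell_i$ reflect the agents at the walls. For bounded $b$, this system has a unique law by Girsanov's theorem. The continuum swarm obeys
\begin{equation}\label{eq:pde}
\partial_t\rho+\dv(\rho\mathbf v)=0,\qquad \mathbf v=b(\cdot,\rho)-\nabla\log\rho,\qquad \mathbf v\cdot\nn=0\ \text{ on }\partial\Omega .
\end{equation}
This is the mean-field limit of~\eqref{eq:sde}. It also describes noiseless agents that measure the local density and its gradient. As in~\cite{KM}, densities are normalized by the size of the swarm.

An agent sees the walls and the other agents within distance $r$, in a frame of its own. Let $\mu,\mu'$ be finite signed measures on $\Ob$. An isometry $g$ is an \emph{$r$-congruence} from $(x,\mu)$ to $(x',\mu')$ if $gx=x'$, $g$ maps $\Omega\cap B(x,r)$ onto $\Omega\cap B(x',r)$, and $g$ carries $\mu|_{B(x,r)}$ to $\mu'|_{B(x',r)}$.

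\begin{definition}\ttl{Range of a feedback law}
The law $b$ has \emph{range $r$} if $b(x',\mu')=Dg\,b(x,\mu)$ for every $r$-congruence $g$ from $(x,\mu)$ to $(x',\mu')$.
\end{definition}

These are exactly the laws that an agent can evaluate from its current view, whatever orthonormal frame it uses. In particular, they involve no position, orientation, identity, internal state or message.

\subsection{Local functionals}

A \emph{local functional of radius $\varrho$} is a functional $E=\int e_y\,dy$, where $y$ ranges over a bounded set, the $e_y$ are regular uniformly in $y$, and $e_{y'}(\mu')=e_y(\mu)$ whenever $(y,\mu)$ and $(y',\mu')$ are $\varrho$-congruent. (We set $e_y=0$ for the other $y\in\real^n$.) A \emph{local operator of radius $\varrho$} is a regular map $T:H\to H^s$ with $T(\mu')(x')=T(\mu)(x)$ whenever $(x,\mu)$ and $(x',\mu')$ are $\varrho$-congruent. If $E$ and $T$ are local, then so is $\mu\mapsto E(\mu-T(\mu))$, and the radii add.

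\begin{lemma}\ttl{Gradients of local functionals}\label{le:range}
If $E$ is local of radius $\varrho$, then $b(x,\mu)=-\nabla DE(\mu)(x)$ is bounded, is Lipschitz in $(x,\mu)\in\Ob\times\cP$, and has range $r$ for every $r>2\varrho$.
\end{lemma}
\begin{proof}
The bounds follow from $H^s\subset C^3(\Ob)$. Let $g$ be an $r$-congruence from $(x,\mu)$ to $(x',\mu')$, and let $|\tilde x-x|<r-2\varrho$. Only points with $|y-\tilde x|<\varrho$ contribute to $DE(\mu)(\tilde x)=\frac{d}{dt}E(\mu+t\delta_{\tilde x})|_{t=0}$. For these, $g$ is a $\varrho$-congruence from $(y,\mu+t\delta_{\tilde x})$ to $(gy,\mu'+t\delta_{g\tilde x})$. Thus $DE(\mu')(g\tilde x)=DE(\mu)(\tilde x)$, and we differentiate in $\tilde x$.
\end{proof}

\section{Problem description and conceptual approach}\label{sec:problem}

A \emph{target} is a positive probability density $\rho^*\in C^\infty(\Ob)$, and $\Gamma=\{g\in G:g\rho^*=\rho^*\}$ is its symmetry group. Given $\Omega$, $\rho^*$ and $r$, we want to design offline a law of range $r$ that drives the swarm to the target. Every $g\in G$ is a congruence, so no such law can distinguish $\rho^*$ from $g\rho^*$. We therefore measure the error by
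\[
d(\mu)=\min_{g\in G}d_W(\mu,g\rho^*).
\]

Fix $\delta_0>0$ such that, for $\delta\le\delta_0$, every point of $\Ob$ lies at distance less than $4\delta$ from the set $Y=\{y\in\Omega:d_\partial(y)>3\delta\}$. For $\delta\le\delta_0$ let $B=B(0,\delta)$, and define the compact set of \emph{frames}
\[
\cF=\{h\in\Iso(n):h(0)\in\Omega,\ d_\partial(h(0))\ge2\delta\}.
\]
An observer with frame $h$ sees a density $\rho$ as the function $\rho\circ h$ on $B$.

\begin{definition}\ttl{Recognizable targets}
The target $\rho^*$ is \emph{$\delta$-recognizable} if, for all $h,h'\in\cF$:
\begin{enumerate}
\item[(a)] $\rho^*\circ h=\rho^*\circ h'$ on $B$ implies $h'h^{-1}\in\Gamma$;
\item[(b)] every Killing field $\xi$ with $\xi\cdot\nabla\rho^*=0$ on $hB$ belongs to the Lie algebra of $\Gamma$.
\end{enumerate}
\end{definition}

Equivalently, $h\mapsto(\rho^*\circ h)|_B$ is an injective immersion of $\Gamma\backslash\cF$. In words, a small piece of the target shows where it was taken from.

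\begin{lemma}\ttl{Generic targets are recognizable}\label{le:generic}
For each $\delta\le\delta_0$, the $\delta$-recognizable targets with $\Gamma=\{\mathrm{id}\}$ form a set of targets that is open in $C^1$ and dense in $C^\infty$.
\end{lemma}
\begin{proof}
Injective immersions of a compact set are stable under $C^1$ perturbations, which gives openness. Polynomials are dense in $C^\infty(\Ob)$. Given a polynomial $q$, choose odd integers $k_1>\dots>k_n\ge\deg q+2$ and let $f=q+t\sum_ix_i^{k_i}$ with $t>0$ small. If $f\circ h=f\circ h'$ on $B$, then $g=h'h^{-1}$ satisfies $f\circ g=f$ on $\real^n$. Comparing the terms of degrees $k_1$ and $k_1-1$ gives $(gx)_1=x_1$. We may then remove $tx_1^{k_1}$ and repeat the argument, so $g=\mathrm{id}$. If $\xi\cdot\nabla f=0$ on a ball, then the flow of $\xi$ preserves $f$, so $\xi=0$. It remains to divide $f$ by its integral.
\end{proof}

\begin{rem}\ttl{Two obstructions}\label{rem:obs}
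First, some hypothesis on the target is needed. Let $\rho^*$ be a constant plus a bump $\beta\ge0$, $\beta\ne0$, supported in a ball at distance more than $3r$ from the walls. Translate the bump slightly. Every view of the new density is a view of $\rho^*$, through the translation near the bump and through the identity elsewhere. So if $\rho^*$ is stationary for a law of range $r$, then so are all these densities. They do not all lie in $G\rho^*$, because $G$ preserves the distance between the center of mass and the centroid of $\Omega$. Hence $G\rho^*$ is not even locally attracting.

Second, suppose that $\Gamma\ne G$. When~\eqref{eq:pde} is well posed, the solution that starts from the uniform density remains $G$-invariant and cannot approach $G\rho^*$. The continuum swarm must then have exceptional initial states. We will see that the finite swarm has none.
\end{rem}

Near a recognizable target, the agents can read their positions from the density. The difficulty is global. Far from the target, different regions form incompatible opinions about where they are, and the resulting patchworks could be stable. We eliminate them with a finite-dimensional affine family $\cA$ of analytic functions that has two properties. The distance to $\cA$ is measured by a \emph{convex} local functional $Q$. Moreover, any small piece of a member of $\cA$ determines the whole member and the frame of the observer, up to $G$. A large multiple of $Q$ confines all equilibria to a neighborhood of $\cA$. There every agent has global information, so we are free to prescribe any $G$-invariant potential, and we choose one without spurious minima. The target need not belong to $\cA$, but a local change of variables close to the identity takes it there.

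For the rest of the paper, $\delta\le\delta_0$ is fixed and $\rho^*$ is $\delta$-recognizable.

\section{Pseudo-localization without communication}\label{sec:loc}

\subsection{Reading a local view}

Let $H_B$ be the dual of $H^s_0(B)$, on which $O(n)$ acts by isometries. The view of $\mu\in H$ in the frame $h\in\cF$ is $(h^{-1}\mu)|_B\in H_B$. For $y\in Y$, we write $h_y$ for any frame with $h_y(0)=y$, and $\mu_y$ for the view in that frame.

\begin{lemma}\ttl{Reconstruction from a view}\label{le:read}
Let $\Lambda\subset G$ be a closed subgroup, and $\mathcal X$ a $\Lambda$-invariant finite-dimensional affine space of smooth functions on $\Ob$, possibly a point. Let $M=\Lambda\backslash(\cF\times\mathcal X)$, where $g(h,v)=(gh,gv)$, and let $O(n)$ act on $M$ by rotating or reflecting the frame about its origin. Suppose that $J[h,v]=(v\circ h)|_B$ is an injective immersion of $M$ into $H_B$, and let $K\subset\mathcal X$ be bounded.

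Then there are an $O(n)$-invariant function $\chi:H_B\to[0,1]$ and an $O(n)$-equivariant map $\pi$, from a neighborhood of $\operatorname{supp}\chi$ into a compact subset of $M$, both smooth with bounded derivatives, such that
\[
\chi(J[h,v])=1,\qquad \pi(J[h,v])=[h,v]\qquad\text{whenever } h(0)\in Y,\ v\in K.
\]
\end{lemma}
\begin{proof}
The action of $\Lambda$ is free and proper, so the interior of $M$ is a manifold. Choose $O(n)$-invariant open sets $M_1\Subset M_2\Subset\operatorname{int}M$ such that $M_1$ contains the closure of the set of classes in the statement. As $J$ is injective on the compact closure of $M_2$, the image $J(M_2)$ is an embedded finite-dimensional submanifold of the Hilbert space $H_B$. By the tubular neighborhood theorem, the nearest-point projection onto it is smooth, with bounded derivatives, within some distance $\eta$ of $J(M_1)$. It commutes with $O(n)$. Let $\pi$ be this projection followed by $J^{-1}$. Set $\chi(a)=\chi_1(\pi(a))\chi_2(\|a-J\pi(a)\|)$, where $\chi_1$ is an invariant cutoff compactly supported in $M_1$ and equal to one on the given classes, and $\chi_2$ equals one near $0$ and vanishes beyond $\eta/2$.
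\end{proof}

Our first application lets the agents evaluate a function of position whenever the swarm is at the target. Fix a smooth radial function $\theta\ge0$ that is positive on $B(0,4\delta)$ and supported in $B(0,5\delta)$.

\begin{lemma}\ttl{Reading the target}\label{le:R}
For every $\Gamma$-invariant $f\in C^\infty(\Ob)$ there is a local operator $R_f$ of radius $9\delta$ such that $R_f(g\rho^*)=gf$ for all $g\in G$. The operator $R_f$ and its first three derivatives are bounded on $H$ by $C\|f\|_{C^{s+3}}$, where $C$ does not depend on $f$.
\end{lemma}
\begin{proof}
Apply Lemma~\ref{le:read} with $\Lambda=\Gamma$ and $\mathcal X=\{\rho^*\}$, so that $\pi$ returns a frame $\hat h$, defined modulo $\Gamma$. Extend $f$ smoothly to $\real^n$ with control of its $C^{s+3}$ norm, and average the extension over $\Gamma$. Define
\[
R_f(\mu)(x)=\frac{\int_Y\theta(x-y)\,\chi(\mu_y)\,f\bigl(\hat h(\mu_y)h_y^{-1}x\bigr)\,dy}{\int_Y\theta(x-y)\,dy}.
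\]
The denominator is smooth and positive on $\Ob$. By equivariance, the integrand does not depend on the choice of $h_y$. The view of radius $4\delta$ at $y$ decides whether $y\in Y$ and determines $\mu_y$, so $R_f$ has radius $9\delta$. The bounds follow from the chain rule. For $\mu=g\rho^*$ we have $\chi(\mu_y)=1$ and $\hat h(\mu_y)=g^{-1}h_y$, whence $R_f(\mu)(x)=f(g^{-1}x)$.
\end{proof}

\subsection{A family of densities that carry global information}

Let $z\in C^\infty(\Ob)$ solve $\Delta z=z$ in $\Omega$ with $z=1$ on $\partial\Omega$. This function is $G$-invariant and analytic in $\Omega$. By the maximum principle and Hopf's lemma, $z<1$ in $\Omega$ and $\partial_\nn z>0$ on $\partial\Omega$. For an integer $k\ge0$ and a number $\kappa>0$, both to be chosen, let
\[
\cA=\{\kappa z+q:q\in\Pi_k\}\cap H_1,\qquad V=\Pi_k\cap H_0 .
\]
Thus $\cA$ is a $G$-invariant affine space with direction $V$.

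\begin{lemma}\ttl{One view determines a member of $\cA$}\label{le:views}
The map $J[h,v]=(v\circ h)|_B$ is an injective immersion of $G\backslash(\cF\times\cA)$.
\end{lemma}
\begin{proof}
We use that zero is the only polynomial solution of $\Delta f=f$. Suppose that $v\circ h=v'\circ h'$ on $B$, and put $g=h'h^{-1}$. On $hB$, the function $z-z\circ g$ is such a polynomial, so it vanishes. By analyticity, $z=z\circ g$ on the component $D$ of $\Omega\cap g^{-1}\Omega$ that contains $hB$, and hence on $\bar D$. If $x\in\partial D$, then one of the points $x,gx$ lies on $\partial\Omega$. Therefore $z(x)=z(gx)=1$, and both lie on $\partial\Omega$. Since $\Omega$ is connected, $D=\Omega$ and $gD=\Omega$. Thus $g\in G$, and $v=v'\circ g$ by analyticity. This proves injectivity.

A vector in the kernel of $DJ$ is given by a Killing field $\xi$ and $q\in V$ with $\xi\cdot\nabla v+q=0$ on $hB$. Then $\xi\cdot\nabla z$ is a polynomial solution of $\Delta f=f$ on $hB$, so it vanishes there, and hence on $\Ob$. On the boundary this gives $\xi\cdot\nn=0$. So $\xi$ lies in the Lie algebra of $G$ and $q=-\xi\cdot\nabla v$, which means that the vector is tangent to a $G$-orbit.
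\end{proof}

\begin{lemma}\ttl{Membership in $\cA$ can be tested locally}\label{le:Q}
There are a local functional $Q$ of radius $\delta$ and a bounded quadratic form $Q^\circ\ge0$ on $H$, vanishing on $V$, such that $Q(\mu)=Q^\circ(\mu-v)$ for all $v\in\cA$, and
\[
Q^\circ(u)\ge c\dist(u,V)^2\qquad\text{for all }u\in H_0 .
\]
\end{lemma}
\begin{proof}
For $y\in\Omega$, let $\mathcal D_y$ be the space of $\psi\in C^\infty(\Ob)$ that vanish on $\partial\Omega$ and have support in $B(y,\delta)$. Let $\mathcal T_y\subset\mathcal D_y$ be the subspace defined by $\int q(1-\Delta)\psi=0$ for all $q\in\Pi_k$. Put $Q=\int_\Omega Q_y\,dy$, where
\[
Q_y(\mu)=\sup\Bigl\{\Bigl(\langle\mu,(1-\Delta)\psi\rangle+\kappa\int_{\partial\Omega}\partial_\nn\psi\Bigr)^2:\ \psi\in\mathcal T_y,\ \|\psi\|_{H^{s+2}}\le1\Bigr\}.
\]
This quantity is invariant under $\delta$-congruences. By Green's formula, the expression in parentheses vanishes for $\mu\in\cA$. Hence $Q_y(\mu)=Q_y^\circ(\mu-v)$, where $Q^\circ_y(u)=\sup_\psi\langle u,(1-\Delta)\psi\rangle^2$ is a squared Hilbert seminorm. It vanishes on $\Pi_k$ and is lower semicontinuous in $y$. Let $Q^\circ=\int_\Omega Q^\circ_y\,dy$.

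Take a smooth partition of unity $\chi_i$ on $\Ob$, subordinate to finitely many balls $B(y_i,\delta/2)$ with $y_i\in\Omega$. Since $1-\Delta$ is a bijection of $\Pi_k$, the constraints defining $\mathcal T_y$ are independent on $C_c^\infty(\Omega\cap B(y_i,\delta/2))$. Choose in this space a family $(\psi_{ij})_j$ dual to them. Given $\varphi\in C^\infty(\Ob)$, solve $(1-\Delta)\psi=\varphi$ with $\psi=0$ on $\partial\Omega$, so that $\|\psi\|_{H^{s+2}}\le C\|\varphi\|_{H^s}$. There are coefficients $|c_{ij}|\le C\|\varphi\|_{H^s}$ such that $\chi_i\psi-\sum_jc_{ij}\psi_{ij}\in\mathcal T_y$ for all $y\in\Omega\cap B(y_i,\delta/2)$. Averaging over these $y$ and summing over $i$, we obtain
\begin{equation}\label{eq:peetre}
\|u\|^2\le CQ^\circ(u)+C\sum_{i,j}\langle u,(1-\Delta)\psi_{ij}\rangle^2 .
\end{equation}

Next suppose that $Q^\circ(u)=0$. By semicontinuity, $Q_y^\circ(u)=0$ for every $y\in\Omega$. By linear algebra, there is $q_y\in\Pi_k$ such that $u-q_y$ annihilates $(1-\Delta)\mathcal D_y$. Testing on overlaps shows that $q_y$ is locally constant in $y$, hence equal to a fixed $q$. By the partition of unity, $u-q$ annihilates every smooth $\varphi$, so $u=q$. Thus $Q^\circ$ has kernel $\Pi_k$.

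If $Q^\circ(u)\ge c\dist(u,\Pi_k)^2$ failed, there would be unit vectors $u_l\perp\Pi_k$ with $Q^\circ(u_l)\to0$. By~\eqref{eq:peetre}, a subsequence would be Cauchy, and its limit would be a unit vector in $\Pi_k\cap\Pi_k^\perp$. Finally, $\dist(u,V)\le C\dist(u,\Pi_k)$ on $H_0$, because mass is continuous on $H$.
\end{proof}

\subsection{Moving the target into the family}

Let $m_0=\min\rho^*$. The next lemma fixes $k$ and $\kappa$. The point of its proof is that the constant in Lemma~\ref{le:R} does not depend on them.

\begin{lemma}\ttl{A local change of variables}\label{le:T}
There are $k$, $\kappa$, an element $p\in\cA$ with $p\ge3m_0/4$, and a local operator $T:H\to H^s\cap H_0$ of radius $14\delta$, with the following properties. The map $\Psi=\mathrm{id}-T$ is a diffeomorphism of $H$ with $\|DT\|_{H\to H}\le1/2$, it satisfies $\Psi(g\rho^*)=gp$ for all $g\in G$, and
\begin{equation}\label{eq:small}
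\|T(\mu)\|_\infty+\bigl\|DT(\mu)\,D\Psi(\mu)^{-1}\bigl(a-\Psi(\mu)\bigr)\bigr\|_\infty\le m_0/4\qquad\text{for all }\mu,a\in\cP .
\end{equation}
\end{lemma}
\begin{proof}
Let $\cL\varphi(x)=\int_\Omega\theta(x-x')(\varphi(x)-\varphi(x'))\,dx'$. This operator is symmetric and commutes with $G$, and its kernel consists of the constants because $\Omega$ is connected. It is the sum of multiplication by a smooth positive function and a smoothing operator. By the Fredholm alternative, for each smooth $f$ of mean zero there is a unique smooth $\varphi$ of mean zero with $\cL\varphi=f$, and $\|\varphi\|_{C^{s+3}}\le C\|f\|_{C^{s+3}}$.

Approximate $\rho^*$ by a polynomial, average over $\Gamma$, add $\kappa z$ with $\kappa>0$ small, and correct the mass by a constant. This gives a $\Gamma$-invariant $p=\kappa z+q$ of mass one for which $\tau=\|\rho^*-p\|_{C^{s+3}}$ is as small as we wish. Let $k=\deg q$. Solve $\cL\varphi=\rho^*-p$ and set $T=\cL R_\varphi$. Then $T$ has radius $14\delta$, its values have mean zero, and $T(g\rho^*)=g\rho^*-gp$. Moreover $\|T(\mu)\|_{H^s}+\|DT(\mu)\|_{H\to H^s}\le C\tau$ on $H$, with $C$ independent of $p$. Since $\cP$ is bounded in $H$, all the claims hold for small $\tau$.
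\end{proof}

\subsection{A potential without spurious minima}

Let $\cO=Gp=\Psi(G\rho^*)$. This is a compact submanifold of $\cA$, and it is a point exactly when $\Gamma=G$. Its convex hull $\cK$ consists of probability densities that are bounded below by $3m_0/4$. In the next lemma $\cA$ carries the $L^2$ metric $|\cdot|$, and $D_\cO(v)=\frac12\min_{a\in\cO}|v-a|^2$. The soft minimum used in the proof is familiar from associative memories~\cite{Ram}.

\begin{lemma}\ttl{The potential on $\cA$}\label{le:W}
There is a smooth $G$-invariant function $W\ge0$ on $\cA$, equal to $D_\cO$ near $\cO$, such that each $v\in\cA\setminus\cO$ satisfies one of the following:
\begin{enumerate}
\item[(a)] $DW(v)(v-a)>0$ for some $a\in\cK$;
\item[(b)] $v\in\cK$ and $D^2W(v)(w,w)<0$ for some $w\in V$.
\end{enumerate}
If $\cO$ is a point, then (a) always holds.
\end{lemma}
\begin{proof}
If $\cO$ is a point, take $W=D_\cO$. In general, choose $\eta$ such that $D_\cO$ is smooth within distance $3\eta$ of $\cO$. With $dg$ the Haar probability measure, let
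\[
W_\beta(v)=-\frac1\beta\log\int_Ge^{-\beta|v-gp|^2/2}\,dg\ \ge\ D_\cO(v).
\]
Then $\nabla W_\beta(v)=v-m(v)$ and $D^2W_\beta(v)=\mathrm{id}-\beta\Sigma(v)$. Here $m(v)\in\cK$ and $\Sigma(v)$ are the mean and covariance of $gp$ under the probability measure proportional to the integrand. As $\beta\to\infty$, $W_\beta\to D_\cO$ locally uniformly. The functions $\frac12|v|^2-W_\beta$ are convex, so the gradients also converge, uniformly within distance $2\eta$ of $\cO$.

Let $W=\chi D_\cO+(1-\chi)W_\beta$, where $\chi$ is a smooth invariant cutoff, equal to one within distance $\eta$ of $\cO$ and to zero beyond $2\eta$. For large $\beta$, (a) holds within distance $2\eta$, with $a$ the nearest point of $\cO$. Beyond that distance, (a) holds with $a=m(v)$ unless $v=m(v)\in\cK$. If in that case $D^2W(v)\ge0$, then $2D_\cO(v)\le\operatorname{tr}\Sigma(v)\le\dim V/\beta$, which is false for large $\beta$.
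\end{proof}

By Lemma~\ref{le:views}, we may apply Lemma~\ref{le:read} with $\Lambda=G$, $\mathcal X=\cA$, and $K$ a bounded neighborhood in $\cA$ of $\cA\cap\Psi(\cP)$. Since $W$ is $G$-invariant, $[h,v]\mapsto W(v)$ is a function on $M$, which we also denote by $W$. Define
\begin{equation}\label{eq:Phi}
\Phi(\mu)=\frac1{|Y|}\int_Y\chi(\mu_y)\,W(\pi(\mu_y))\,dy .
\end{equation}
This is a local functional of radius $4\delta$. It satisfies $\Phi\ge0$ on $H$ and $\Phi=W$ on $K$.

\section{Distributed density control law and analysis}\label{sec:law}

For gains $A,\lambda\ge1$, and with $R=R_{\log\rho^*}$, define
\[
E_A=AQ+\Phi,\qquad \cE=E_A\circ\Psi,\qquad E_*(\mu)=\int_\Omega e^{R(\mu)}-\langle\mu,R(\mu)\rangle-1 .
\]
The control law is
\begin{equation}\label{eq:law}
b(x,\mu)=-\nabla U[\mu](x),\qquad U[\mu]=DE(\mu),\qquad E=\lambda\cE+E_* .
\end{equation}
The functional $\cE$ is local of radius $18\delta$. Writing $\langle\mu,R(\mu)\rangle=\int\langle\mu,\theta(\cdot-y)R(\mu)\rangle\,dy/\int\theta$, we see that $E_*$ is local of radius $14\delta$, up to an additive constant. By Lemma~\ref{le:range}, $b$ is bounded and Lipschitz, and has range $40\delta$. The associated free energy and dissipation are
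\[
F(\rho)=\int\rho\log\rho+E(\rho),\qquad I(\rho)=\int|\nabla\log\rho+\nabla U[\rho]|^2\rho .
\]

Let $\bar\rho\in G\rho^*$. The nonnegative functional $\cE$ vanishes at $\bar\rho$, so $D\cE(\bar\rho)=0$. Since $R(\bar\rho)=\log\bar\rho$, we also have $DE_*(\bar\rho)=-\log\bar\rho$. Hence $U[\bar\rho]=-\log\bar\rho$ and $F(\bar\rho)=0$, and for every density $\rho$,
\begin{equation}\label{eq:breg}
F(\rho)=\KL(\rho|\bar\rho)+E(\rho)-E(\bar\rho)-DE(\bar\rho)(\rho-\bar\rho).
\end{equation}

\subsection{Physical interpretation of the control law}

The term $AQ$ acts as a consensus protocol without messages. It pushes the swarm towards densities from which all agents extrapolate the same global picture. That picture contains a faint copy of $z$, which encodes the position of the walls, much as a morphogen gradient supplies positional information to the cells of an embryo~\cite{Wol}. Here the agents themselves are the morphogen. The term $\Phi$ moves the shared picture towards the nearest copy of $p$. The map $\Psi$ accounts for the difference between $p$ and $\rho^*$, and $E_*$ cancels the effect of diffusion at the target.

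\subsection{Equilibria}

An \emph{equilibrium} is a positive density $\rho$ for which $\log\rho+U[\rho]$ is constant. Such a density lies in $H^s$. It is a \emph{strict saddle} if there is $\varphi\in H^s$ with $\int\varphi\rho=0$ and
\begin{equation}\label{eq:saddle}
\int\varphi^2\rho+D^2E(\rho)(\varphi\rho,\varphi\rho)<0 .
\end{equation}
The left side is the second variation of $F$. The linearization of~\eqref{eq:pde} at $\rho$ is the gradient flow of this quadratic form in a weighted $H^{-1}$ metric, so strict saddles are linearly unstable.

The proof of part (b) below uses the entropy sandwich of~\cite{Chi,NWS} along a single segment.

\begin{lemma}\ttl{Behavior near the target}\label{le:near}
\begin{enumerate}
\item[(a)] There are $\epsilon_0,c>0$, independent of $A\ge1$, such that $DE_A(\nu)(\nu-a)\ge c\|\nu-a\|^2$ whenever $\nu\in H_1$, $a$ is a point of $\cO$ nearest to $\nu$, and $\|\nu-a\|\le\epsilon_0$.
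\item[(b)] For each $A$ there are $\epsilon_1,\lambda_0>0$ such that the following holds for $\lambda\ge\lambda_0$, with $C=C(A,\lambda)$. If $\rho$ is a density, $\bar\rho$ is a point of $G\rho^*$ nearest to $\rho$ in $H$, and $\|\rho-\bar\rho\|\le\epsilon_1$, then
\begin{equation}\label{eq:PL}
\KL(\rho|\bar\rho)\le F(\rho)\le C\,I(\rho).
\end{equation}
\end{enumerate}
\end{lemma}
\begin{proof}
Let $a\in\cO$. As $\Phi\ge0$ and $\Phi(a)=0$, we have $D\Phi(a)=0$, and the form $\mathsf B=D^2\Phi(a)$ is nonnegative on $H$. On $V$ it is the squared $L^2$ distance to the tangent space $T_a\cO$. Given $u\in H_0$, write $u=w+u'$ with $w\in V$ and $\|u'\|^2\le CQ^\circ(u)$. Since $\mathsf B(w,w)\le2\mathsf B(u,u)+C\|u'\|^2$, we get
\begin{equation}\label{eq:coer}
D^2E_A(a)(u,u)\ge D^2E_1(a)(u,u)\ge c\dist(u,T_a\cO)^2 .
\end{equation}
In (a), the vector $\nu-a$ is orthogonal to $T_a\cO$, so Taylor's formula gives the claim for $A=1$. Increasing $A$ adds the term $2(A-1)Q(\nu)\ge0$.

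For (b), note that $DE_A$ vanishes on $\cO$, and that the isomorphism $D\Psi(\bar\rho)$ maps $T_{\bar\rho}(G\rho^*)$ onto the tangent space of $\cO$. The vector $u=\rho-\bar\rho$ is orthogonal to $T_{\bar\rho}(G\rho^*)$, so~\eqref{eq:coer} gives $D^2\cE(\bar\rho)(u,u)\ge c\|u\|^2$. If $\epsilon_1$ is small, this persists with $c/2$ along the segment from $\bar\rho$ to $\rho$. For large $\lambda$, $E$ is therefore convex on that segment, and~\eqref{eq:breg} gives the first inequality. Convexity also gives $E(\rho)-E(\bar\rho)\le\langle\rho-\bar\rho,U[\rho]\rangle$. With $\pi_\rho\propto e^{-U[\rho]}$, it follows that
\[
F(\rho)=F(\rho)-F(\bar\rho)\le\KL(\rho|\pi_\rho)-\KL(\bar\rho|\pi_\rho)\le\KL(\rho|\pi_\rho),
\]
and Lemma~\ref{le:lsi} completes the proof.
\end{proof}

\begin{proposition}\ttl{No spurious stable equilibria}\label{pr:land}
There are $A$ and $\lambda\ge\lambda_0(A)$ such that every equilibrium outside $G\rho^*$ is a strict saddle. If $\Gamma=G$, they can be chosen so that $\rho^*$ is the only equilibrium.
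\end{proposition}
\begin{proof}
In this proof, constants do not depend on $A$ or $\lambda$.

\emph{Step 1: first-order conditions.} Let $\rho$ be an equilibrium and $m$ a probability density with $m\le M$. Then
\[
DE(\rho)(\rho-m)=\int(m-\rho)\log\rho\le\int m\log m-\int\rho\log\rho\le\log(M|\Omega|).
\]
Since $DE_*$ is bounded on $\cP$, this gives
\begin{equation}\label{eq:fo}
D\cE(\rho)(\rho-m)\le C_M/\lambda .
\end{equation}
Let $\nu=\Psi(\rho)$ and $L=D\Psi(\rho)$, and note that $L^{-1}=\mathrm{id}+DT(\rho)L^{-1}$. For $a\in\cK$ we therefore have
\[
L^{-1}(\nu-a)=\rho-m,\qquad m=a+T(\rho)+DT(\rho)L^{-1}(a-\nu).
\]
By~\eqref{eq:small}, $m$ is a probability density with a uniform upper bound. So~\eqref{eq:fo} yields
\begin{equation}\label{eq:fo2}
DE_A(\nu)(\nu-a)=2AQ(\nu)+D\Phi(\nu)(\nu-a)\le C/\lambda\qquad\text{for all }a\in\cK .
\end{equation}

\emph{Step 2: equilibria away from the target.} We claim that there is $A$ such that, for all $\lambda\ge A$, every equilibrium with $\dist(\Psi(\rho),\cO)\ge\epsilon_0$ is a strict saddle, and that there is no such equilibrium if $\Gamma=G$. Otherwise there are counterexamples $\rho_j$ with $\lambda_j\ge A_j\to\infty$. We use the notation $\nu_j$, $L_j$, $\cE_j$ for the corresponding objects.

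By~\eqref{eq:fo2}, $Q(\nu_j)\to0$. By compactness and Lemma~\ref{le:Q}, a subsequence of $\nu_j$ converges to some $v\in\cA\cap\Psi(\cP)$ outside $\cO$. Passing to the limit in~\eqref{eq:fo2} gives $DW(v)(v-a)\le0$ for all $a\in\cK$. If $\Gamma=G$, this already contradicts Lemma~\ref{le:W}. In general, that lemma gives $v\in\cK$ and a vector $w\in V$ with $D^2W(v)(w,w)<0$.

We may now take $a=v$ in~\eqref{eq:fo2}, which shows that $A_jQ(\nu_j)\to0$. Write $\nu_j=v_j+e_j$, with $v_j$ the nearest point of $\cA$. Then $v_j\to v$ in the finite-dimensional space $\cA$, and
\begin{equation}\label{eq:ej}
A_j\|e_j\|^2\to0 .
\end{equation}
The functions $m_j=v_j+T(\rho_j)=\rho_j-e_j$ have mass one and are bounded in $H^s$. For large $j$ they satisfy $m_j\ge m_0/4$. Since $\|DE_{A_j}(\nu_j)\|_{H^s}\le C(1+A_j\|e_j\|)$, we get $D\cE_j(\rho_j)e_j\to0$ from~\eqref{eq:ej}. Applying~\eqref{eq:fo} with $m=m_j\pm\frac{m_0}4f$, we conclude that
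\begin{equation}\label{eq:grad0}
\sup\Bigl\{|D\cE_j(\rho_j)f|:\ \|f\|_\infty\le1,\ \textstyle\int f=0\Bigr\}\to0 .
\end{equation}

It remains to lift $w$ to an unstable direction at $\rho_j$. The functions $w_j=L_j^{-1}w=w+DT(\rho_j)L_j^{-1}w$ have mean zero and are bounded in $H^s$. Let
\[
\varphi_j=\frac{w_j}{m_j}-c_j,\qquad c_j=\int\frac{w_j}{m_j}\rho_j=\Bigl\langle e_j,\frac{w_j}{m_j}\Bigr\rangle,\qquad u_j=\varphi_j\rho_j .
\]
Then $\int u_j=0$, and $\varphi_j$ is bounded in $H^s$. Multiplication by an element of $H^s$ is bounded on $H$, so $u_j=w_j+(w_j/m_j)e_j-c_j\rho_j=w_j+O(\|e_j\|)$ in $H$. Hence $L_ju_j=w+O(\|e_j\|)$. By the chain rule,
\[
D^2\cE_j(\rho_j)(u_j,u_j)=2A_jQ^\circ(L_ju_j)+D^2\Phi(\nu_j)(L_ju_j,L_ju_j)-D\cE_j(\rho_j)f_j,
\]
where $f_j=L_j^{-1}D^2T(\rho_j)(u_j,u_j)$. The first term tends to zero by~\eqref{eq:ej}, because $Q^\circ$ vanishes on $V$. The second tends to $D^2W(v)(w,w)<0$. The third tends to zero by~\eqref{eq:grad0}, because $f_j$ has mean zero and is bounded in $H^s$. The terms $\int\varphi_j^2\rho_j$ and $D^2E_*(\rho_j)(u_j,u_j)$ stay bounded, while $\lambda_j\to\infty$. So~\eqref{eq:saddle} holds for large $j$, a contradiction.

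\emph{Step 3: equilibria near the target.} Fix $A$ as in Step 2. Let $\rho$ be an equilibrium with $\dist(\Psi(\rho),\cO)\le\epsilon_0$. By~\eqref{eq:fo2} and Lemma~\ref{le:near}(a), this distance is at most $C\lambda^{-1/2}$. Since $\Psi^{-1}$ is Lipschitz, $\dist(\rho,G\rho^*)\le\epsilon_1$ if $\lambda$ is large. Then~\eqref{eq:PL} and $I(\rho)=0$ give $\rho\in G\rho^*$.
\end{proof}

From now on, $A$ and $\lambda$ are fixed as in Proposition~\ref{pr:land}.

\subsection{Convergence of the continuum swarm}

\begin{lemma}\ttl{Well-posedness}\label{le:wp}
For each $\mu\in\cP$, equation~\eqref{eq:pde} with the law~\eqref{eq:law} has a unique global solution $\rho_t=S_t\mu$. For $t>0$ it is a positive density with $\frac d{dt}F(\rho_t)=-I(\rho_t)$ almost everywhere. Moreover, for each $t_*$,
\begin{equation}\label{eq:lip}
\sup_{t\le t_*}d_W(S_t\mu,S_t\mu')\le C_{t_*}d_W(\mu,\mu'),\qquad \|S_1\mu-S_1\mu'\|_\infty\le C\,d_W(\mu,\mu').
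\end{equation}
\end{lemma}
\begin{proof}
Let $\rho,\rho'$ solve the linear equation with drifts $\beta,\beta'$, and let $\varphi$ be as in Lemma~\ref{le:par}(a). Then
\[
\langle\rho_{t_1}-\rho'_{t_1},f\rangle=\langle\rho_0-\rho'_0,\varphi_0\rangle+\int_0^{t_1}\langle\rho'_t,(\beta_t-\beta'_t)\cdot\nabla\varphi_t\rangle\,dt .
\]
For Lipschitz $f$, this gives $d_W(\rho_{t_1},\rho'_{t_1})\le Cd_W(\rho_0,\rho'_0)+C\int_0^{t_1}\|\beta_t-\beta'_t\|_\infty dt$. As $b$ is bounded and Lipschitz in $\mu$, Picard iteration and Gr\"onwall's lemma give existence, uniqueness and the first bound. For bounded $f$, the same identity gives $\|S_t\mu-S_t\mu'\|_{L^1}\le Cd_W(\mu,\mu')$ for $1/2\le t\le1$. Parts (b) and (c) of Lemma~\ref{le:par}, applied to the difference, then give the second bound. The dissipation identity is the chain rule for weak solutions that are bounded above and below.
\end{proof}

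\begin{theorem}\ttl{Convergence of the continuum swarm}\label{thm:cont}
Let $\delta\le\delta_0$ and let $\rho^*$ be $\delta$-recognizable. Under the law~\eqref{eq:law}, which has range $40\delta$, the following hold for some $\epsilon,c,C>0$.
\begin{enumerate}
\item[(a)] If $d(\mu)\le\epsilon$, then $d(S_t\mu)\le Ce^{-ct}d(\mu)$ for all $t\ge0$.
\item[(b)] Every solution either converges exponentially, in the uniform norm, to a single element of $G\rho^*$, or accumulates only at strict saddles.
\item[(c)] If $\Gamma=G$, then $\|S_t\mu-\rho^*\|_\infty\le Ce^{-ct}d_W(\mu,\rho^*)$ for all $\mu\in\cP$ and $t\ge1$.
\end{enumerate}
\end{theorem}
\begin{proof}
(a) The elements of $G\rho^*$ are stationary. By~\eqref{eq:lip} and~\eqref{eq:breg}, $F(\rho_1)\le Cd(\mu)^2$. As long as $\dist(\rho_t,G\rho^*)\le\epsilon_1$, inequality~\eqref{eq:PL} and Pinsker's inequality give
\[
d(\rho_t)^2\le CF(\rho_t)\le Ce^{-ct}d(\mu)^2\qquad(t\ge1).
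\]
If $\epsilon$ is small, the distance $\epsilon_1$ is therefore never reached. Times $t\le1$ are covered by~\eqref{eq:lip}.

(b) The function $F\circ S_1$ is continuous on the compact set $\cP$ and does not increase along solutions. By LaSalle's principle, the $\omega$-limit set of a solution consists of equilibria. If it avoids $G\rho^*$, we apply Proposition~\ref{pr:land}. Otherwise (a) applies from some time on. In that case, for $t\le t'\le t+1$ and $t$ large,
\[
d_W(\rho_t,\rho_{t'})\le\int_t^{t+1}I^{1/2}\le F(\rho_t)^{1/2}\le Ce^{-ct}.
\]
So $\rho_t$ converges exponentially to one element of $G\rho^*$, and~\eqref{eq:lip} makes the convergence uniform.

(c) Now $\rho^*$ is the only equilibrium, so every solution enters the open set $\{d<\epsilon\}$. By compactness of $\cP$ and continuity, it does so within a time independent of $\mu$. Hence (a) holds for all $\mu\in\cP$, with a larger $C$, and we apply~\eqref{eq:lip} again.
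\end{proof}

\section{Convergence of the discrete system}\label{sec:N}

We now run the same law on $N$ agents. For $x\in\Ob^N$, we write $\mu_x$ for its empirical measure and $\Prob_x$ for the law of~\eqref{eq:sde} started at $x$. Let
\[
\alpha_N=N^{-1/2}\ \ (n=1),\qquad \alpha_N=N^{-1/2}\log(N+1)\ \ (n=2),\qquad \alpha_N=N^{-1/n}\ \ (n\ge3).
\]
Over bounded times the agents follow the continuum model. The change of measure used to prove this is a known technique; see, e.g.,~\cite{Jab}.

\begin{lemma}\ttl{Fluctuations over bounded times}\label{le:fluct}
For each $t_*$ there are $C,c>0$ such that, for all $N$, $x$, $t\le t_*$ and $u\ge0$,
\[
\Prob_x\bigl(d_W(\mu^N_t,S_t\mu_x)>C\alpha_N+u\bigr)\le Ce^{-cNu^2}.
\]
\end{lemma}
\begin{proof}
Let $\rho_t=S_t\mu_x$, and let $\mathbb Q$ be the law of independent reflected diffusions started at the $x_i$, with drift $b(\cdot,\rho_t)$. Under $\mathbb Q$, the mean of $\mu^N_t$ is $\rho_t$, and the variance of $\mu^N_t(D)$ is at most $\rho_t(D)/N$ for each Borel set $D$. Summing over dyadic cubes, as in~\cite{FG}, gives
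\[
\Ex_{\mathbb Q}\,d_W(\mu^N_t,\rho_t)\le C\min_J\Bigl(2^{-J}+N^{-1/2}\sum_{j\le J}2^{j(n/2-1)}\Bigr)\le C\alpha_N .
\]
Independence also gives $\Ex_{\mathbb Q}\|\mu^N_t-\rho_t\|^2\le C/N$. Moving one agent changes either distance by $O(1/N)$. McDiarmid's inequality therefore proves the claimed bound under $\mathbb Q$, and shows that $\Ex_{\mathbb Q}\exp(cN\|\mu_t^N-\rho_t\|^2)\le2$ for some $c>0$.

The density of $\Prob_x$ with respect to $\mathbb Q$ up to time $t$ is $Z=\exp(M_t-\frac12\langle M\rangle_t)$, where $M$ is a martingale with $\langle M\rangle_t\le CN\int_0^t\|\mu^N_{t'}-\rho_{t'}\|^2dt'$. By the Cauchy--Schwarz and Jensen inequalities, $(\Ex_{\mathbb Q}Z^2)^2\le\Ex_{\mathbb Q}e^{6\langle M\rangle_t}\le2$ for $t\le t_0$, with $t_0>0$ independent of $N$ and $x$. Hence $\Prob_x(\cdot)\le2\,\mathbb Q(\cdot)^{1/2}$ on this time interval. For general $t\le t_*$, divide $[0,t]$ into a bounded number of such intervals, and use the Markov property and~\eqref{eq:lip}.
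\end{proof}

The next lemma shows that the noise carries the finite swarm past all the saddles, however degenerate they are. Its proof combines a one-directional form of Witten's conjugation~\cite{Wit} with the IMS localization formula~\cite{Sim}.

\begin{lemma}\ttl{Reaching the target}\label{le:hit}
Let $\epsilon>0$ and $\tau=\inf\{t:d(\mu^N_t)\le\epsilon\}$. There is $C_0$ such that $\Prob_x(\tau>C_0N)\le e^{-N}$ for all large $N$ and all $x$.
\end{lemma}
\begin{proof}
The drift of agent $i$ is $-\nabla_{x_i}(NE(\mu_x))$. Hence~\eqref{eq:sde} is reversible with respect to the probability measure $\pi_N\propto e^{-NE(\mu_x)}dx$ on $\Omega^N$, and its Dirichlet form is $\int|\nabla f|^2d\pi_N$.

\emph{Step 1: an inequality in one direction.} Let $\xi$ be a $C^2$ vector field on $\Ob$ that is tangent to $\partial\Omega$. For $\mu\in\cP$, define $\dot\mu\in H$ by $\langle\dot\mu,\psi\rangle=\langle\mu,\xi\cdot\nabla\psi\rangle$. With $\omega=\xi\cdot\nabla U[\mu]-\dv\xi$, put
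\[
\sigma_\xi(\mu)=\langle\mu,\omega\rangle,\qquad k_\xi(\mu)=\langle\mu,\xi\cdot\nabla\omega\rangle+D^2E(\mu)(\dot\mu,\dot\mu).
\]
Both functions are continuous on $\cP$, and $k_\xi$ is the derivative of $\sigma_\xi$ along the flow of $\xi$. Consider the operator $D_\xi=N^{-1/2}\sum_i\xi(x_i)\cdot\nabla_{x_i}$ and the function $\Sigma(x)=\sqrt N\sigma_\xi(\mu_x)$. Then $D_\xi\Sigma=k_\xi(\mu_x)$. Since $\xi$ is tangent to the boundary, integration by parts gives $\int D_\xi f\,d\pi_N=\int\Sigma f\,d\pi_N$. Expand $\int(D_\xi f-\frac12\Sigma f)^2d\pi_N\ge0$ and apply this identity to $\Sigma f^2$. The result is
\begin{equation}\label{eq:witten}
\|\xi\|_\infty^2\int|\nabla f|^2d\pi_N\ge\int(D_\xi f)^2d\pi_N\ge\int\Bigl(\frac N4\sigma_\xi(\mu_x)^2-\frac12k_\xi(\mu_x)\Bigr)f^2d\pi_N .
\end{equation}

\emph{Step 2: choice of the direction.} We claim that for each $\mu\in\cP\setminus G\rho^*$ there is $\xi$ with $\sigma_\xi(\mu)\ne0$ or $k_\xi(\mu)<0$. Suppose that $\sigma_\xi(\mu)=0$ for all $\xi$. Compactly supported fields show that $\mu|_\Omega$ is a multiple of $e^{-U[\mu]}$. By the divergence theorem, this part of $\mu$ contributes nothing to any $\sigma_\xi$. A field equal to $d_\partial\nabla d_\partial$ near the boundary then gives $\mu(\partial\Omega)=0$. So $\mu$ is an equilibrium $\rho$, and by Proposition~\ref{pr:land} there is $\varphi$ satisfying~\eqref{eq:saddle}. Solve $-\Delta\psi=\varphi\rho$ with Neumann conditions, and take $\xi=\nabla\psi/\rho\in H^s$. Then $\dot\mu=\varphi\rho$ and $\omega=-\dv(\rho\xi)/\rho=\varphi$. Thus $k_\xi(\rho)$ is the left side of~\eqref{eq:saddle}, which is negative.

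\emph{Step 3: localization.} The set $\mathcal Z=\{\mu\in\cP:d(\mu)\ge\epsilon\}$ is compact. By Step 2, it is covered by finitely many balls of $H$ with the following property. To each ball belongs a field $\xi$ for which the bracket in~\eqref{eq:witten} is at least $c\|\xi\|_\infty^2>0$ on the ball's intersection with $\cP$, for all large $N$. Choose smooth functions $\chi_j$ on $H$, supported in these balls and with bounded derivatives, such that $\sum_j\chi_j^2=1$ on $\mathcal Z$. Regarded as functions of $x$, they satisfy $|\nabla\chi_j|^2\le C/N$. For smooth $f$ supported in $\{x:d(\mu_x)>\epsilon\}$, we obtain
\[
\int|\nabla f|^2d\pi_N=\sum_j\int|\nabla(\chi_jf)|^2d\pi_N-\int f^2\sum_j|\nabla\chi_j|^2d\pi_N\ge\Bigl(c-\frac CN\Bigr)\int f^2d\pi_N .
\]
So for large $N$, the semigroup killed at time $\tau$ has norm at most $e^{-ct/2}$ on $L^2(\pi_N)$. In particular, this bounds the norm of $f_t(x)=\Prob_x(\tau>t)$.

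Finally, compare the agents on $[0,1]$ with independent reflected Brownian motions. The Girsanov density has second moment at most $e^{CN}$, the Brownian transition density at time $1$ is at most $e^{CN}$, and the density of $\pi_N$ is at least $e^{-CN}$. By the Cauchy--Schwarz inequality,
\[
\Prob_x(\tau>t+1)\le\Ex_xf_t(X(1))\le e^{CN}\|f_t\|_{L^2(\pi_N)}\le e^{CN-ct/2}. \qedhere
\]
\end{proof}

\begin{theorem}\ttl{Convergence of the finite swarm}\label{thm:N}
Let $\delta\le\delta_0$ and let $\rho^*$ be $\delta$-recognizable. Under the law~\eqref{eq:law}, which has range $40\delta$ and does not depend on $N$, there are $C,c>0$ such that, for every $N\ge1$ and every initial configuration $x\in\Ob^N$,
\[
\Ex_x\,d(\mu^N_t)\le C\alpha_N\qquad\text{for all }t\ge CN .
\]
If $\Gamma=G$, then $\Ex_x\,d_W(\mu^N_t,\rho^*)\le C(e^{-ct}+\alpha_N)$ for all $t\ge0$.
\end{theorem}
\begin{proof}
We may assume that $N$ is large. With $\epsilon$ from Theorem~\ref{thm:cont}(a), choose $t_*$ such that $d(S_{t_*}\mu)\le d(\mu)/2$ whenever $d(\mu)\le\epsilon$. Let
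\[
d_j=d(\mu^N_{jt_*}),\qquad \zeta_j=d_W\bigl(\mu^N_{(j+1)t_*},S_{t_*}\mu^N_{jt_*}\bigr).
\]
Then $d_{j+1}\le d_j/2+\zeta_j$ whenever $d_j\le\epsilon$. By Lemma~\ref{le:fluct}, $\Ex_x\zeta_j\le C\alpha_N$ and $\Prob_x(\zeta_j>\epsilon/2)\le Ce^{-cN}$. If $d_0\le\epsilon$, the recursion remains valid until some $\zeta_j$ exceeds $\epsilon/2$. Intermediate times are covered by Lemma~\ref{le:fluct} and~\eqref{eq:lip}. We obtain
\begin{equation}\label{eq:local}
\Ex_x\,d(\mu^N_t)\le C\bigl(e^{-ct}+\alpha_N+te^{-cN}\bigr)\qquad\text{whenever }d(\mu_x)\le\epsilon .
\end{equation}
If $\Gamma=G$, then Theorem~\ref{thm:cont}(c) lets us choose $t_*$ so that the recursion holds without any restriction on $d_j$. The last term and the condition on $x$ then disappear, which proves the second assertion.

In general, let $t\ge2C_0N$, and condition on the configuration at time $t-2C_0N$. By Lemma~\ref{le:hit}, the swarm reaches $\{d\le\epsilon\}$ within a further time $C_0N$, except with probability $e^{-N}$. The time that then remains until $t$ lies between $C_0N$ and $2C_0N$. The strong Markov property and~\eqref{eq:local} give $\Ex_x\,d(\mu^N_t)\le C(\alpha_N+Ne^{-cN})\le C\alpha_N$.
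\end{proof}

For $n\ge3$, no controller can improve the order of the error, even with full information. Indeed, balls of radius $cN^{-1/n}$ around $N$ points contain at most half the mass of a bounded density, if $c$ is small.

\begin{corollary}\ttl{Arbitrary shapes with arbitrarily short sight}\label{cor:all}
Let $\mu^*$ be any probability measure on $\Ob$, and let $r,\eta>0$. There are a bounded Lipschitz law of range $r$ and a constant $C$ such that, for all $N\ge C$, all initial configurations $x$ and all $t\ge CN$,
\[
\Ex_x\min_{g\in G}d_W(\mu^N_t,g\mu^*)\le\eta .
\]
\end{corollary}
\begin{proof}
Take $\delta=\min\{\delta_0,r/40\}$. By Lemma~\ref{le:generic}, there is a $\delta$-recognizable target with $d_W(\rho^*,\mu^*)\le\eta/2$. Apply Theorem~\ref{thm:N} to it.
\end{proof}

\section{Conclusions}\label{sec:concl}

We have shown that identical agents, reacting only to what they currently see at short range, can form a generic density in any smooth bounded domain from any initial configuration. The coordinates that earlier designs store and communicate can be carried by the density itself. Several questions remain. We have no quantitative bound on the gains, and it would be useful to know how far a small amount of memory could reduce them. When the target breaks a symmetry of the domain, we expect that the time $O(N)$ can be lowered to $O(\log N)$. Recognizability is sufficient and generic, but we have not characterized the targets that can be stabilized exactly. Finally, our agents are points enclosed by walls, so finite agent sizes and swarms with a free boundary call for further work.

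\end{document}
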